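\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exem}[thm]{Examples}

\begin{document}

\title{A short proof of the Clifford theorem\\ for real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Monnier's Clifford inequalities for real curves, and their
cases of equality, from the Borsuk--Ulam theorem. The proof shows more:
a special divisor satisfies Huisman's inequality as soon as it has even
degree on one real component.
\end{abstract}

\section*{Introduction}

Throughout, $X$ is a smooth projective geometrically integral curve of
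genus $g$ over $\RR$, whose real locus $X(\RR)$ has $s\geq 1$ connected
components. Given a divisor $D$ on $X$, we call a component odd or even
according to the parity of the degree of $D$ on it. We write $\delta(D)$
for the number of odd components and $\beta(D)=s-\delta(D)$ for the number
of even ones. The letter $K$ stands for a canonical divisor, and $D$ is
special when $|K-D|$ is not empty.

Let $D$ be effective and special, of degree $d$. Clifford's theorem bounds
$\dim|D|$ by $\frac12 d$. For curves with $s\geq g$, Huisman
\cite[Th.~3.2]{Hu} improved this to
$$\dim|D|\leq \tfrac12(d-\delta(D)).\eqno{\rm (Clif\ 1)}$$
On other curves (Clif 1) can fail, and $D$ is then called very special
\cite{Mo2}. The following substitute, valid on all curves, is the main
theorem of Monnier's paper \cite[Th.~2.7]{Mo1}; the case $k=0$ is
\cite[Th.~A]{Mo1}.

\begin{thmA}[Monnier]
For every effective special divisor $D$ of degree $d$ and every integer
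$k\geq 0$, at least one of the following holds:
$$\dim|D|\leq \tfrac12(d-\delta(D))+k,\qquad
\dim|D|\leq \tfrac12(d-\beta(D))-k.$$
\end{thmA}

Monnier's proof, the only earlier one we know, removes the base points of
$|D|$ and studies the associated morphism. It uses Castelnuovo's genus
bound when this morphism is birational, and an analysis of double
coverings otherwise. The discussion of equality rests on the
classification of extremal curves and runs through seven cases.

We give a direct proof of a stronger statement, of which Theorem A and its
cases of equality are immediate consequences.

\begin{thmB}
For every effective special divisor $D$ of degree $d$:
\begin{description}
\item[(i)] if $\beta(D)>0$, then $\dim|D|\leq \frac12(d-\delta(D))$;
\item[(ii)] if $\beta(D)=0$, then $\dim|D|\leq \frac12(d-\delta(D))+1$.
\end{description}
\end{thmB}

Monnier obtained Theorem B in several cases, notably for systems
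compounded of an involution \cite[Th.~2.5]{Mo2}, for $s\leq 4$, and for
curves whose real and complex gonalities agree and are at most $4$
\cite{Mo3}. The general statement appears to be new.

The proof exhibits one member of $|D|$ and counts its points. Huisman's
idea is that one real condition forces two points on an even component
(see \cite{Hu} and \cite[Lem.~2.2]{Mo1}). We add that two real conditions
force two points in a handle of $X(\CC)$, and hence two more in the
conjugate handle. These conditions are not linear, but they are odd, so
the Borsuk--Ulam theorem solves them.

The closest precedent for a topological approach is due to Kallel and
Salvatore \cite[\S5]{KS}. They deduce the classical Clifford inequality
from the cohomology of symmetric products, and give an analogue for closed
non-orientable surfaces. Our use of handles was suggested by Macdonald's
relations in that cohomology \cite{Mac}, and by S\'evennec's Borsuk--Ulam
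argument for eigenvalue multiplicities on surfaces \cite{Se}. The
reduction to $d\leq g-1$ is the same as in \cite{Mo1}. The proofs below
rely only on the textbook facts recalled in Section~1.

\section{Preliminaries}

We regard divisors on $X$ as divisors on the Riemann surface $X(\CC)$ that
are invariant under complex conjugation, which we denote by a bar. All
degrees are counted on $X(\CC)$. For $D$ effective, let $L(D)$ be the real
vector space formed by $0$ and the functions $f\in\RR(X)^*$ for which
$$D_f=D+\operatorname{div}(f)$$
is effective. Its dimension is $\dim|D|+1$.

A non-zero real rational function or $1$-form changes sign an even number
of times around each component of $X(\RR)$ (see \cite[\S4]{GH}). Hence
$D$, $D_f$ and $K-D$ have the same odd components. As non-real points come
in pairs, $\frac12(\deg D-\delta(D))$ is a non-negative integer when $D$
is effective.

A continuous map $y:X(\CC)\to\RR/\ZZ$ extends additively to divisors on
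$X(\CC)$, by $y(\sum n_QQ)=\sum n_Q\,y(Q)$. The map $f\mapsto y(D_f)$ is
then continuous on $L(D)\setminus\{0\}$. Indeed, $D_f$ is the divisor of
zeros of $f$ seen as a holomorphic section of $\mathcal O(D)$, and these
zeros, counted with multiplicity, move continuously by Rouch\'e's theorem.

Besides Riemann--Roch, we use three classical theorems.

\begin{description}
\item[Clifford] \cite[Th.~IV.5.4]{Ha}. An effective special divisor $D$
with $r=\dim|D|$ has degree at least $2r$. If the degree is $2r$, then
$D\sim0$, or $D\sim K$, or $X_{\CC}$ is hyperelliptic and $|D|=rg^1_2$ on
$X_{\CC}$.

\item[Classification of surfaces] \cite[Ch.~1]{Mas}. A compact connected
surface with $s$ boundary circles is a sphere with $s$ holes, $p\geq0$
handles and $e\in\{0,1,2\}$ cross-caps. Its Euler characteristic is
$2-s-2p-e$.

\item[Borsuk--Ulam] \cite[Th.~2.1.1]{Mat}. Let $V$ be a real vector space
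of finite dimension greater than $n$. A continuous map
$F:V\setminus\{0\}\to\RR^n$ which is odd, i.e.\ $F(-v)=-F(v)$, has a zero.
\end{description}

\section{The real Clifford inequalities}

By a \emph{handle} of $X(\CC)$ we mean an open subset homeomorphic to the
punctured torus $(\RR/\ZZ)^2\setminus\{(0,0)\}$. We first count the
handles at our disposal.

\begin{lem}\label{handles}
There are handles $U_1,\dots,U_p$ of $X(\CC)$, with $p\geq0$ and
$2p\geq g-1-s$, such that the sets
$X(\RR),U_1,\dots,U_p,\bar U_1,\dots,\bar U_p$ are pairwise disjoint.
\end{lem}

\begin{proof}
The quotient $\Sigma$ of $X(\CC)$ by conjugation is a compact connected
surface with $s$ boundary circles and Euler characteristic $1-g$. So it
has $p$ handles and $e\leq2$ cross-caps, where $2p+e=g+1-s$, and its
interior contains $p$ disjoint open punctured tori. Conjugation reverses
orientation, so $X(\CC)\setminus X(\RR)$ is the orientation covering of
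the interior of $\Sigma$. This covering is trivial over each punctured
torus, and we take for $U_j$ one of the two sheets over the $j$-th torus.
\end{proof}

We fix these handles from now on. The next lemma is the key step.

\begin{lem}\label{key}
Let $D$ be an effective divisor on $X$ and $U$ a handle of $X(\CC)$. There
is a continuous odd map $F_U:L(D)\setminus\{0\}\to\CC$ such that $D_f$ has
degree at least $2$ on $U$ whenever $F_U(f)=0$.
\end{lem}

\begin{proof}
Identify $U$ with $(\RR/\ZZ)^2\setminus\{(0,0)\}$. The second coordinate
tends to $0$ at the puncture, so extending it by $0$ outside $U$ gives a
continuous map $y:X(\CC)\to\RR/\ZZ$. Choose $a\neq0$ in $\RR/\ZZ$ such
that the circle $\{a\}\times\RR/\ZZ\subset U$ misses the support of $D$.
The functions of $L(D)$ have no pole on this circle. Put
$$Q_f=\bigl(a,\ y(D_f)+\tfrac12\bigr)\in U,\qquad F_U(f)=f(Q_f).$$
The map $F_U$ is continuous, and it is odd because $Q_{-f}=Q_f$.

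If $F_U(f)=0$, then $D_f-Q_f$ is an effective divisor on $X(\CC)$, and
$$y(D_f-Q_f)=\tfrac12\neq0\quad\hbox{in }\RR/\ZZ.$$
Since $y$ vanishes outside $U$, the divisor $D_f-Q_f$ still contains a
point of $U$.
\end{proof}

We now impose these conditions together with Huisman's.

\begin{lem}\label{count}
Let $D$ be an effective divisor of degree $d$ on $X$, and let $n=b+2h$
with integers $0\leq b\leq\beta(D)$ and $0\leq h\leq p$. If
$\dim|D|\geq n$, then $d\geq\delta(D)+2n$.
\end{lem}

\begin{proof}
Take real points $P_1,\dots,P_b$ on distinct even components, outside the
support of $D$. Since $\dim L(D)>n$, the continuous odd map
$$f\longmapsto\bigl(f(P_1),\dots,f(P_b),F_{U_1}(f),\dots,F_{U_h}(f)\bigr)
\in\RR^b\times\CC^h=\RR^n$$
vanishes at some $f\in L(D)\setminus\{0\}$, by Borsuk--Ulam. The degree of
the effective divisor $D_f$ is at least $1$ on each odd component. It is
at least $2$ on the component of each $P_i$, being even and positive
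there. By Lemma \ref{key} it is at least $2$ on each of $U_1,\dots,U_h$,
and hence on each of $\bar U_1,\dots,\bar U_h$. These sets are disjoint,
so $d\geq\delta(D)+2b+4h$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) By Riemann--Roch, replacing $D$ by a member of $|K-D|$ does not change
$d-2\dim|D|$. It does not change $\delta=\delta(D)$ or $\beta=\beta(D)$
either, so we may suppose $d\leq g-1$. Put $n=\frac12(d-\delta)+1$. Then
$$2(n-1)=d-\delta\leq g-1-s+\beta\leq 2p+\beta,$$
and therefore $n\leq2p+\beta$, as $2p+\beta>0$. Because $\beta\geq1$,
every integer from $0$ to $2p+\beta$ has the form $b+2h$ with
$0\leq b\leq\beta$ and $0\leq h\leq p$. If $\dim|D|\geq n$, Lemma
\ref{count} would thus give $d\geq\delta+2n=d+2$. Hence
$\dim|D|\leq n-1$.

(ii) We may suppose $\dim|D|\geq1$. Take a real point $P$ and
$D'\in|D-P|$. Then $D'$ is effective and special, of degree $d-1$, with
$\delta(D')=\delta(D)-1$ and $\beta(D')=1$. By (i),
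$\dim|D|-1\leq\dim|D'|\leq\frac12(d-\delta(D))$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B, the first inequality holds unless $k=0$ and $\beta(D)=0$. In
that case the second one is the classical Clifford inequality.
\end{proof}

Monnier's description of the cases of equality \cite[Th.~2.15]{Mo1} and
his bounds in terms of $s$ \cite[Th.~B]{Mo1} follow as well.

\begin{cor}\label{equality}
Let $D$ be a very special divisor of degree $d$, and $r=\dim|D|$. Then
$$\delta(D)=s\geq2\qquad\hbox{and}\qquad d-2r=s-2.$$
Moreover:
\begin{description}
\item[(i)] if $r=\frac12(d-\delta(D))+k+1=\frac12(d-\beta(D))-k$ for an
integer $k\geq0$, then $k=0$, $X$ is hyperelliptic with
$\delta(g^1_2)=2$, and $|D|=rg^1_2$ with $r$ odd;
\item[(ii)] $r\leq\frac12\bigl(d-\frac12(s-2)\bigr)$, and
$r\leq\frac12\bigl(d-\frac12(s-1)\bigr)$ if $X$ is not hyperelliptic.
\end{description}
\end{cor}

\begin{proof}
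Theorem B gives $\beta(D)=0$ and $r=\frac12(d-s)+1$. Clifford's inequality
then gives $s\geq2$.

Suppose $s=2$, so that $d=2r$. Having odd components, $D$ is equivalent
neither to $0$ nor to $K$. Thus $X_{\CC}$ is hyperelliptic and
$|D|=rg^1_2$ on $X_{\CC}$. The $g^1_2$ is unique, so its member $G$
through a given real point is invariant under conjugation. We have
$D\sim rG$ on $X$, since $h^0(D-rG)$ is unchanged by extension of scalars.
Now $\delta(rG)=2$ forces $r$ to be odd and $\delta(G)=2$.

In (i), the first equality gives $k=0$ and the second gives $d=2r$, so we
are in the case $s=2$ just treated. In (ii), the first bound says that
$s-2\geq\frac12(s-2)$. If $X$ is not hyperelliptic, then $s\geq3$, so
$s-2\geq\frac12(s-1)$, which is the second bound.
\end{proof}

\begin{exem}
Both parts of Theorem B are sharp. For $g\geq1$, an effective canonical
divisor gives equality in (i). For (ii), take the curves of
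\cite[Rem.~2.11]{Mo1}, given by $v^2=q(u)$ with $q$ square-free, positive
on $\RR$ and of degree $2g+2$, where $g\geq3$ is odd. The real locus has
two components, and a fibre $D$ of $u$ over a real point meets both. Thus
$d=\delta(D)=2$ and $\dim|D|=1$.
\end{exem}

\section{Very special divisors and separating curves}

This section is a complement and is not needed for the results above. The
curve $X$ is separating if $X(\CC)\setminus X(\RR)$ is disconnected, that
is, if the surface $\Sigma$ of Lemma \ref{handles} is orientable. Monnier
\cite{Mo3} asked whether a curve with a very special divisor always has a
very special pencil, and noted that it would then be separating. We do not
settle the question on pencils, but a cross-cap supplies one more odd
condition, and this proves the expected consequence. For systems
compounded of an involution the result is in \cite[\S4]{Mo2}.

\begin{prop}
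If $D$ is very special, then $X$ is separating and $\dim|D|$ is odd.
\end{prop}

\begin{proof}
Let $d=\deg D$ and $r=\dim|D|\geq1$, and suppose first that $d\leq g-1$.
By Corollary \ref{equality}, $2(r-1)=d-s\leq2p$, so
$h=\lfloor r/2\rfloor\leq r-1\leq p$. If $r=2h$, Lemma \ref{count} gives
$d\geq s+2r=d+2$. Hence $r=2h+1$.

Assume that $\Sigma$ has a cross-cap. Choose a one-sided loop in it that
avoids the boundary, the handles and the image of the support of $D$. It
lifts to a path $\gamma:\RR\to X(\CC)\setminus X(\RR)$ with
$\gamma(t+1)=\overline{\gamma(t)}$. If $f\in L(D)$ has no zero on
$\gamma$, a continuous square root $w$ of $f\circ\gamma$ satisfies
$$w(t+1)=\varepsilon(f)\,\overline{w(t)},\qquad\varepsilon(f)=\pm1.$$
The sign is independent of $t$ and of the choice of $w$, and is locally
constant in $f$. Replacing $w$ by $iw$ shows that
$\varepsilon(-f)=-\varepsilon(f)$. Put
$F_\gamma(f)=\varepsilon(f)\min|f\circ\gamma|$, and $F_\gamma(f)=0$ if $f$
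has a zero on $\gamma$. Then $F_\gamma$ is continuous and odd. By
Borsuk--Ulam, the map $(F_\gamma,F_{U_1},\dots,F_{U_h})$ to
$\RR\times\CC^h=\RR^r$ vanishes at some $f\neq0$. Besides the $s+4h$
points counted in Lemma \ref{count}, $D_f$ has two conjugate points on
$\gamma$. This gives $d\geq s+2r=d+2$ again. So $\Sigma$ is orientable,
$X$ is separating, and $g+1-s=2p$.

If $d>g-1$, apply the above to a member of $|K-D|$, which is very special
too. By Corollary \ref{equality}, $\dim|D|+\dim|K-D|=g+1-s=2p$, so both
dimensions are odd.
\end{proof}

\end{document}
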